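\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{summary}{Main results (informal summary)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bg}{\mathbf g}
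\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\tr}{tr}

\title[Overturning of planar fronts]{Overturning of planar fronts in reaction-diffusion systems beyond the sideband instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study moving bistable planar fronts in general reaction-diffusion systems just beyond the onset of transverse sideband instability. Kuramoto--Sivashinsky theory suggests that such fronts wrinkle but stay almost flat. We prove that the instability does not saturate in this way, however weak it is. Arbitrarily small perturbations make the interface overturn and wind through any prescribed angle. For a Baire-generic localized perturbation, the limit set of the solution contains fronts traveling in every direction, including the one opposite to the original motion. The proof passes through a cellular front whose modulation equations are elliptic in space-time. On its unstable manifold we construct solutions with small strain and large rotation, by correcting a logarithmic twist of the plane in a nearly critical Sobolev norm.
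\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge2$ and $n\ge1$. This paper concerns the reaction-diffusion system
\begin{equation}\label{rd}
\partial_tu=D\Delta u+f(u),\qquad u(0)=u_0,\qquad x=(y,z)\in\R^{d-1}\times\R,
\end{equation}
for $u(t,x)\in\R^n$. The symmetric positive-definite matrix $D$ and the smooth nonlinearity $f$ depend smoothly on a parameter $\mu\in\R$. We take $d=2$ except in Theorem~\ref{thm:generic}.

A small bend of wavenumber $k$ in a planar front $\phi(z-ct)$ grows at the rate
\begin{equation}\label{disp}
\lambda_{\rm lin}(k)=-d_\bot k^2-d_4k^4+O(k^6).
\end{equation}
The \emph{sideband instability} sets in when $d_\bot$ becomes negative. Just beyond this threshold, the displacement $\sigma(t,y)$ of the interface is customarily described by the Kuramoto--Sivashinsky (KS) equation
\begin{equation}\label{ksintro}
\sigma_t=d_\bot\sigma_{yy}-d_4\sigma_{yyyy}+\tfrac12c\,\sigma_y^2 .
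\end{equation}
Its terms balance at slopes of order $|d_\bot|^{3/2}$. One therefore expects a weakly unstable front to remain a graph of small slope. We show that this expectation fails in every system with a nondegenerate sideband instability.

\begin{summary}
Let $c\neq0$, and let $d_\bot<0$ be sufficiently close to a nondegenerate threshold.
\begin{itemize}
\item For every angle $\Theta$, there are arbitrarily small perturbations of the planar front whose interface winds through the angle $\Theta$. The solution remains a coherent front while this happens.
\item If solutions exist globally, then a Baire-generic localized perturbation produces arbitrarily large pieces of front traveling in every direction.
\item The same roll-up occurs on the unstable manifold of every elliptic cellular front, whether or not it is close to a planar one.
\end{itemize}
\end{summary}

Sections~\ref{sec:ass} and~\ref{sec:main} contain the exact hypotheses and statements.

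\subsection{Existing results}
The stable side of the threshold is well understood. Scalar equations were treated in \cite{Xin,LX,MNT,MN}, and localized perturbations in systems with $D=I$ in \cite{Kap}. De Rijk and van Winden \cite{dRvW} proved for general $D$ that a spectrally stable front with $d_\bot>0$ is Lyapunov stable under bounded perturbations, and that small perturbations vanishing as $|y|\to\infty$ decay. Their work is our starting point. We ask what remains of this control, for all time and on the whole plane, once $d_\bot$ changes sign.

On the unstable side, \eqref{ksintro} was derived by Sivashinsky \cite{Siv} for flames and by Kuramoto \cite{Kur} for reaction-diffusion fronts. It has been justified on bounded rescaled domains and time intervals for certain interface models \cite{BHL,AHW}. Haragus and Scheel \cite{HS} reduced the traveling-wave problem for \eqref{rd} near threshold to the steady KS equation and obtained nonplanar fronts of small slope. Modulations and Bloch spectra of periodic KS waves are studied in \cite{FST,BJNRZ}, where the emphasis is on stable waves.

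Much work has gone into upper bounds for the KS equation itself. Its periodic steady states are universally bounded \cite{Mic}, and simulations show slopes that do not grow with the domain \cite{WH}. For bounds in terms of the period see \cite{Otto,GJO,IKX}. On the line, a recent preprint \cite{LKQZ} bounds the slope by a power of $\log t$. Results on \eqref{ksintro}, in either direction, do not decide whether a front of \eqref{rd} can overturn, because \eqref{ksintro} presupposes a graph of small slope. We know of no earlier result showing overturning near threshold when $c\ne0$.

\subsection{Method of proof}
The solution follows two connecting orbits. The first leads from the planar front to a front $U$ that is periodic in $y$. We choose the period so that the imaginary axis meets the Bloch spectrum of $U$ only at the translational modes, from which two eigenvalues $\pm\gamma\xi+o(\xi)$ with $\gamma>0$ emerge. We verify this for the KS equation in Section~\ref{sec:KS}, by estimates that can be checked by hand. Section~\ref{sec:transfer} transfers it to \eqref{rd}.

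The second orbit leaves $U$ on a very wide cylinder. Since the modulation equations of $U$ are elliptic, we solve for it in space-time, as Duchon and Robert \cite{DR} did for vortex sheets. The approximate solution is $U$ composed with a logarithmic twist of the plane. Such maps, which have small strain and large rotation, are familiar from John's work in elasticity \cite{John}. We correct the approximation by an inverse modulation in the spirit of \cite{DSSS,dRvW}.

The main difficulty is that the rotation is not small. If it is spread over $\log N$ scales at the rate $\delta\approx\Theta/\log N$, the errors in a scale-invariant norm add up to order $\Theta$. We measure low frequencies in $\dot H^{1-s}$ with $s=\Gamma\delta$, where $\Gamma$ is a large constant. The linear errors then have size $1/\Gamma$. The price is a factor $N^s\approx e^{\Gamma\Theta}$, which stays bounded as $\delta\to0$. This is done in Sections~\ref{sec:lin} and~\ref{sec:twist}. In Section~\ref{sec:proofs}, backward uniqueness supplies the transversality needed to join the two orbits.

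\subsection{Assumptions}\label{sec:ass}
All hypotheses concern the parameter value $\mu=0$.

\begin{hypothesis}[Moving planar front]\label{h1}
System \eqref{rd} has a smooth solution $\phi(z-ct)$ with $c\ne0$ and with limits $\phi_\pm$ at $\pm\infty$.
\end{hypothesis}

Pulses, for which $\phi_+=\phi_-$, are included. For $k\in\R$, consider
$L_k=D(\partial_{zz}-k^2)+c\partial_z+f'(\phi)$ on $L^2(\R)$.

\begin{hypothesis}[One-dimensional spectral stability]\label{h2}
Zero is an isolated, algebraically simple eigenvalue of $L_0$ with eigenfunction $\phi'$. The remaining spectrum lies in the open left half-plane.
\end{hypothesis}

The front then persists smoothly for small $\mu$, and we keep the notation $\phi,c,L_k$. For all real $k$, the matrices $f'(\phi_\pm)-k^2D$ have their spectra in the open left half-plane. Let $e^*\in\ker L_0^*$ satisfy $\langle e^*,\phi'\rangle=1$, and put $P=\langle e^*,\cdot\rangle\phi'$. Both $\phi'$ and $e^*$ decay exponentially. See \cite{Hen,KP} for these facts. The continuation of the zero eigenvalue to small $k$ defines \eqref{disp}.

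\begin{hypothesis}[Nondegenerate sideband threshold]\label{h3}
We have $d_\bot=0$ and $d_4>0$. For every $k\neq0$, the spectrum of $L_k$ lies in the open left half-plane.
\end{hypothesis}

For small $\mu$ with $d_\bot(\mu)>0$, these hypotheses imply those of \cite{dRvW}, so the front is Lyapunov stable. Appendix~\ref{app} gives an explicit two-component family which satisfies them and in which $d_\bot$ changes sign.

\subsection{Main results}\label{sec:main}
Let $R_\theta$ denote the rotation of $\R^2$ by the angle $\theta$. We first describe the intermediate state.

\begin{definition}\label{def:ell}
A \emph{cellular front} is a smooth solution $U(y,z-c_Ut)$ of \eqref{rd} with $c_U\ne0$ that has period $2\pi/\kappa$ in $y$ and converges uniformly to constants $\phi_\pm$ as $z\to\pm\infty$, where the spectra of $f'(\phi_\pm)-k^2D$ lie in the open left half-plane for all $k\in\R$. Put $\cL=D\Delta+c_U\partial_z+f'(U)$, and let $\cL_\xi=e^{-i\xi y}\cL e^{i\xi y}$ act on $L^2(\R/\frac{2\pi}\kappa\Z\times\R)$. We call $U$ \emph{elliptic} if $U_y,U_z$ form a basis of $\ker\cL_0$ and
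\begin{equation}\label{ell}
\|(i\omega-\cL_\xi)^{-1}\|\lesssim(|\omega|+|\xi|)^{-1}
\qquad\text{for real }(\omega,\xi)\ne0\text{ with }|\xi|\le\kappa/2 .
\end{equation}
\end{definition}

The condition on the end states has two standard consequences. The function $\nabla U$ decays exponentially in $z$ with all derivatives, and $\lambda-\cL_\xi$ is Fredholm of index zero for $\Real\lambda\ge0$.

\begin{theorem}[Overturning]\label{thm:main}
Assume Hypotheses~\ref{h1}--\ref{h3}. There are $C,\mu_0>0$ such that, whenever $|\mu|\le\mu_0$ and $d_\bot(\mu)<0$, system \eqref{rd} has an elliptic cellular front $U$ with $\|U-\phi\|_\infty\le C|d_\bot|$ and the following property. For all $\Theta,\eta,T_0>0$ there are a time $T\ge T_0$ and a bounded, uniformly continuous, $y$-periodic $u_0$ with
\[
\|u_0-\phi\|_\infty\le\eta
\]
for which the following statements hold.
\begin{itemize}
\item The solution exists on $[0,T]$. For each $t\in[0,T]$ there is a $(1+\eta)$-bi-Lipschitz $C^1$-diffeomorphism $X_t$ of $\R^2$ with $\|u(t)\circ X_t-\phi\|_\infty\le C|d_\bot|$.
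\item There is a smooth $\theta\colon\R^2\to[0,\Theta]$, equal to $\Theta$ at the origin and to $0$ at another point of the line $z=0$, such that
\begin{equation}\label{wind}
\|u(T)\circ X_T-U\|_\infty+\|\nabla X_T-R_\theta\|_\infty+\|\nabla\theta\|_\infty\le\eta .
\end{equation}
\end{itemize}
\end{theorem}

The interface at time $T$ is the embedded curve $y\mapsto X_T(y,0)$. By \eqref{wind}, its tangent turns through the angle $\Theta+O(\eta)$. For $\Theta>\pi$ and small $\eta$, it is not a graph in any direction. Note that $\mu$ is fixed before $\Theta$ and $\eta$ are chosen.

Our second result treats localized perturbations in any dimension $d\ge2$. For a unit vector $e\in\R^{d-1}$ and $\Theta\in\R$, put $U_{e,\Theta}(y,z)=U(R_{-\Theta}(y\cdot e,z))$. The propagation directions of these fronts fill the unit sphere. We call \eqref{rd} \emph{globally solvable} if bounded sets of initial data yield solutions that are uniformly bounded on each finite time interval. This holds if $f$ is globally Lipschitz, and in the example of Appendix~\ref{app}.

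\begin{theorem}[Generic propagation in all directions]\label{thm:generic}
In the setting of Theorem~\ref{thm:main}, let \eqref{rd} be globally solvable on $\R^d$. There is a dense $G_\delta$ set of $v_0\in C_0(\R^d)$ for which the solution with $u_0=\phi+v_0$ has the following property. For all $e$ and $\Theta$ there are $t_j\to\infty$ and $x_j\in\R^d$ such that
\[
u(t_j,x_j+\cdot\,)\to U_{e,\Theta}\qquad\text{locally uniformly.}
\]
\end{theorem}

For small $\mu$ with $d_\bot>0$, by contrast, every sufficiently small $v_0\in C_0(\R^d)$ decays \cite{dRvW}. Both theorems rest on the next one, which involves no bifurcation.

\begin{theorem}[Roll-up of elliptic cellular fronts]\label{thm:twist}
Let $U$ be an elliptic cellular front, and let $\Theta,\eta>0$. For every sufficiently large integer $N$ there is a solution $u^\circ$ of \eqref{rd} on $(-\infty,0]\times\R^2$, of period $2\pi N/\kappa$ in $y$, with the following properties.
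\begin{itemize}
\item Suitable translates of $u^\circ(t)$ converge to $U$ as $t\to-\infty$, in $H^2$ over one period.
\item There are $C^1$-diffeomorphisms $X_t$ of $\R^2$ and a smooth $\theta\colon\R^2\to[0,\Theta]$, with $\theta(0,0)=\Theta$ and $\theta(\pi N/\kappa,0)=0$, such that for all $t\le0$
\[
\|u^\circ(t)\circ X_t-U\|_\infty+\|\nabla X_t-R_{\theta(\cdot+c_Ute_2)}\|_\infty+\|\nabla\theta\|_\infty\le\eta .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Our proof needs a number $N$ of cells that is doubly exponential in $\Theta$. Moreover, genericity in Theorem~\ref{thm:generic} is topological and gives no estimate of probability. The results are therefore compatible with simulations, and with the validity of \eqref{ksintro} on bounded rescaled domains.
\end{remark}

\subsection{Geometric interpretation}
The following heuristic picture is not used in the proofs. Let $\theta$ be the local angle of a cellular front and $a$ the relative stretch of its cells. Suppose that the cells move along the normal with speed $c(1+ma)$. To first order,
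\[
a_t=-c\,\theta_y,\qquad \theta_t=cm\,a_y .
\]
If wider cells move faster, then $m>0$ and these are Cauchy--Riemann equations. On $t<0$ they have solutions in which $a$ is $\delta$ times an argument and $\theta$ is proportional to $\delta$ times a logarithm. The stretch stays small, so the cells survive. The angle is unbounded, but by rotational symmetry this does not affect the cells. A related logarithmic growth of velocities occurs in Hamilton--Jacobi equations with bounded forcing \cite{KKS}.

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the parameters being varied, and $A\approx B$ if also $B\lesssim A$. We put $\T=\R/2\pi\Z$, $J=R_{\pi/2}$, $(a\otimes b)_{jk}=a_jb_k$ and $A:\nabla^2u=\sum A_{jk}\partial_j\partial_ku$. The space $C_0(\R^d)$ consists of the continuous functions vanishing at infinity, with the supremum norm. Eigenvalues are counted with algebraic multiplicity. Auxiliary letters are reused between sections.

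\section{Cellular fronts: analysis of the Kuramoto--Sivashinsky equation}\label{sec:KS}
Fix $\alpha=61/60$, and set $p(q)=q^3-\alpha q$ and $\ell(q)=-qp(q)$. We study the KS equation for the slope,
\begin{equation}\label{ks}
w_T+w_{YYYY}+\alpha w_{YY}+ww_Y=0,\qquad Y\in\T .
\end{equation}

\begin{proposition}[An elliptic KS equilibrium]\label{prop:ks}
Equation \eqref{ks} has an odd equilibrium $w_*\ne0$ and an odd solution that converges exponentially, in all Sobolev norms, to $0$ as $T\to-\infty$ and to $w_*$ as $T\to\infty$. The Bloch operators $\cK_\xi$ of $\cK=-\partial_Y^4-\alpha\partial_Y^2-w_*\partial_Y$ have the following properties.
\begin{enumerate}
\item The spectrum of $\cK_0$ in $\Real\lambda\ge0$ consists of the semisimple eigenvalue $0$, with eigenspace spanned by $1$ and $w_*$.
\item $\|(i\omega-\cK_\xi)^{-1}\|\lesssim(|\omega|+|\xi|)^{-1}$ for real $(\omega,\xi)\ne0$ with $|\xi|\le\frac12$.
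\end{enumerate}
\end{proposition}

\subsection{The connecting orbit}
Write $w=2\sum_{j\ge1}b_j\sin jY$ and extend $b$ to an odd sequence on $\Z$. Then \eqref{ks} reads $\dot b_j=\ell(j)b_j-\frac j2(b*b)_j$. In particular,
\begin{equation}\label{b12}
\dot b_1=\tfrac1{60}b_1+\sum_{i\ge1}b_ib_{i+1},\qquad
\dot b_2=-\tfrac{179}{15}b_2-b_1^2+2\sum_{i\ge1}b_ib_{i+2}.
\end{equation}
Only the first mode is unstable at $w=0$.

\begin{lemma}[Enclosure]\label{lem:encl}
The branch of the unstable manifold of $0$ with $b_1>0$ converges to an equilibrium $w_*$ whose coefficients satisfy
\begin{equation}\label{encl}
0.43\le b_1\le0.46,\qquad|b_2|\le0.018,\qquad\sum_{j\ge3}j^2|b_j|\le0.008 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\beta=\dot b$, so that $\dot\beta_j=\ell(j)\beta_j-j(b*\beta)_j$. Near $T=-\infty$ we have
\begin{equation}\label{boot}
\beta_1>0,\qquad b_1\le\tfrac12,\qquad\sum_{j\ge2}|\beta_j|\le\tfrac17\beta_1 .
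\end{equation}
Suppose that \eqref{boot} holds up to time $T$. Integration gives $\sum_{j\ge2}|b_j|\le b_1/7$. Hence, for $j\ge1$,
\[
|(b*\beta)_j-\delta_{j2}b_1\beta_1|\le(\tfrac27+\tfrac2{49})b_1\beta_1\le\tfrac13b_1\beta_1 .
\]
Thus $\dot\beta_1\ge-\beta_1/6$. So $\beta_1$ cannot reach zero, and $\beta_1(T')\le e^{(T-T')/6}\beta_1(T)$ for $T'\le T$.

For $j\ge2$ we have $|\ell(j)|-\frac16\ge0.98(j^4-j^2)$, and $\sum_{j\ge3}(j^3-j)^{-1}=\frac1{12}$. Duhamel's formula from $-\infty$ therefore gives
\[
|\beta_2|\le0.23\,b_1\beta_1,\qquad\sum_{j\ge3}|\beta_j|\le\tfrac1{35}b_1\beta_1 .
\]
This improves the last inequality in \eqref{boot}. Integrating again, $|b_2|\le0.115\,b_1^2$ and $\sum_{j\ge3}|b_j|\le b_1^2/70$.

The first equation in \eqref{b12} now gives $|\beta_1-\frac1{60}b_1-b_1b_2|\le0.001\,b_1^3$. It follows that $\beta_1\le b_1/20$ and $|\beta_2|\le0.0115\,b_1^2$. The second equation gives $|\frac{179}{15}b_2+b_1^2|\le0.026\,b_1^2$. Consequently
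\[
-b_2/b_1^2\in[0.081,0.086],\qquad
\beta_1=b_1(\tfrac1{60}-g\,b_1^2)\quad\text{with }g=g(T)\in[0.08,0.087].
\]
Since $\beta_1>0$, we obtain $b_1^2\le0.209$. So \eqref{boot} holds for all time.

By \eqref{boot}, the sequence $b$ converges in $\ell^1$. By parabolic smoothing, $w$ converges in all Sobolev norms to an equilibrium. There $\beta_1=0$, which gives $b_1^2\ge0.191$. This proves the first two bounds in \eqref{encl}, as well as $b':=\sum_{j\ge2}|b_j|\le0.021$. Finally, $|b_j|=|(b*b)_j|/(2p(j))$ at the equilibrium for $j\ge3$, whence
\[
\sum_{j\ge3}j^2|b_j|\le\frac9{2p(3)}\,(4b_1b'+2b'^2)\le0.008 .\qedhere
\]
\end{proof}

\subsection{Bloch spectrum}
From now on $b$ denotes the coefficient sequence of $w_*$. By \eqref{encl},
\[
\sum_{j\ge3}|b_j|\le0.001,\qquad\sum_{j\ge2}|b_j|\le0.019,\qquad\sum_{j\ge1}|b_j|\le0.479 .
\]
With $q_j=j+\xi$, the operator $\cK_\xi$ acts on Fourier coefficients by
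\[
(\cK_\xi h)_j=\ell(q_j)h_j-\sum_ib_{j-i}q_ih_i .
\]
This matrix is real, so each $\cK_\xi$ has a spectrum symmetric about the real axis. As $\cK_{-\xi}$ is the complex conjugate of $\cK_\xi$, we may assume $0\le\xi\le\frac12$. We will use
\begin{equation}\label{trace}
\ell(q_{-1})+\ell(q_0)+\ell(q_1)=\tfrac1{30}-8.95\,\xi^2-3\xi^4 .
\end{equation}

\begin{lemma}[Eigenvalue count]\label{lem:count}
Each $\cK_\xi$ has at most two eigenvalues in $\Real\lambda\ge0$.
\end{lemma}

\begin{proof}
\emph{Step 1: $0.1\le\xi\le0.5$.} Use the inner product $\sum|q_j|h_j\overline{h'_j}$. In the normalized Fourier basis, the Hermitian part $H$ of $\cK_\xi$ has diagonal $\ell(q_j)$. Its other nonzero entries are $H_{ji}=H_{ij}=b_{j-i}|q_iq_j|^{1/2}$ for $j\ge0>i$. There are $m$ such pairs with $j-i=m$, and for each of them $|q_iq_j|^{1/2}\le m/2$.

Let $\Pi$ be an orthogonal projection of rank three onto smooth functions. The pairs with $m\ge2$ contribute at most $\frac12\sum_{m\ge2}m^2|b_m|\le0.04$ to $\tr(\Pi H)$. After their removal, $H$ is diagonal except for the block with indices $-1,0$, whose eigenvalues are at least $-0.23$. For $|j|\ge2$ we have $\ell(q_j)\le\ell(\frac32)\le\min\{\ell(q_1),-2\}$. So the three largest eigenvalues of the remaining matrix have the sum \eqref{trace}, and
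\[
\tr(\Pi H)\le\tfrac1{30}-0.0895+0.04<0 .
\]
Three eigenvalues in $\Real\lambda\ge0$ would give an invariant subspace with $\tr(\Pi H)\ge0$.

\emph{Step 2: $0\le\xi\le0.1$.} Use the coordinates $h=(h_{-1},h_0,h_1)$ and $x=(q_jh_j)_{|j|\ge2}$, with $\ell^1$-norms and the induced operator norms. The three low components of the image under $\cK_\xi$ are $Mh+Bx$, where $B_{im}=-b_{i-m}$. We have $\|M\|\le0.77$ and $\|B\|\le0.48$. The graph $x=Zh$ is invariant if
\begin{equation}\label{ric}
Z_{ji}=-\frac1{p(q_j)}\Big[b_{j-i}q_i+\sum_{|m|\ge2}b_{j-m}Z_{mi}+\frac{(Z\tilde M)_{ji}}{q_j}\Big],\qquad\tilde M=M+BZ .
\end{equation}
For $|j|=2$ we have $|q_j|\ge1.9$ and $|p(q_j)|\ge4.9$. For $|j|\ge3$ we have $|q_j|\ge2.9$ and $|p(q_j)|\ge21$. If $\|Z\|\le\frac17$, then $\|\tilde M\|\le0.84$, and the three terms in \eqref{ric} have norms at most
\[
\frac{1.1\cdot0.48}{4.9}\le0.108,\qquad
\Big(\frac{0.48}{4.9}+\frac{0.96}{21}\Big)\|Z\|\le0.144\|Z\|,\qquad0.091\|Z\| .
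\]
So \eqref{ric} defines a self-map of the ball $\|Z\|\le\frac17$, with Lipschitz constant less than $\frac14$. Let $Z$ be its fixed point.

On the quotient by the graph, the eigenvalue equation is
\[
(\lambda+q_jp(q_j))x_j=-q_j\sum_{|m|\ge2}b_{j-m}x_m-(ZBx)_j .
\]
For $\Real\lambda\ge0$ it implies $\|x\|\le(0.144+0.008)\|x\|$, and hence $x=0$. It therefore suffices to show that $\tr\tilde M<0$.

Summing \eqref{ric} over $|j|\ge3$ gives
\[
\sum_{|j|\ge3}|Z_{ji}|\le\tfrac1{21}\big(0.022+\tfrac{0.96}7+\tfrac{0.12}{2.9}\big)\le0.01 .
\]
For $(j,i)=\pm(2,1)$, the last two terms in the bracket of \eqref{ric} thus have total modulus at most $0.46\cdot0.01+\frac{0.001}7+\frac{0.12}{1.9}\le0.07$. Therefore
\[
-Z_{2,1}\ge\frac{0.36+0.43\xi}{p(2+\xi)}\ge0.056,\qquad
Z_{-2,-1}\ge\frac{0.36-0.43\xi}{p(2-\xi)}\ge0.056 .
\]
By convexity of $p$, the bound $0.056$ need only be checked at the arguments $1.9$ and $2.1$. All other entries of $B$ have modulus at most $0.018$. Hence
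\[
\tr\tilde M\le\tfrac1{30}-2\cdot0.43\cdot0.056+\tfrac37\cdot0.018<0 .\qedhere
\]
\end{proof}

\begin{lemma}[Edge of the Brillouin zone]\label{lem:edge}
The operator $\cK_{1/2}$ has exactly one eigenvalue in $\Real\lambda\ge0$, and this eigenvalue is positive.
\end{lemma}

\begin{proof}
The subspaces $h_{-1-j}=\pm h_j$ are invariant. On them, for $j\ge0$,
\[
(\cK_{1/2}h)_j=\ell(q_j)h_j-\sum_{i\ge0}(b_{j-i}\mp b_{i+j+1})q_ih_i .
\]
We have $-p(q_0)=\frac{23}{60}$ and $p(q_j)\ge1.85$ for $j\ge1$.

For the lower sign, put $x_j=q_jh_j$. The matrix $(b_{j-i})$ is skew, so
\[
\Real\sum_{j\ge0}(\cK_{1/2}h)_j\bar x_j\le(\tfrac{23}{60}-b_1)|x_0|^2-1.85\sum_{j\ge1}|x_j|^2+0.019\sum_{j\ge0}|x_j|^2 .
\]
This form is negative definite. Hence all eigenvalues on this subspace have negative real part.

For the upper sign, use Gershgorin discs by columns. The disc of column $0$ has center at least $0.4$ and radius at most $0.25$. The disc of column $i\ge1$ lies in $\Real\lambda\le(-1.85+0.96)q_i$. Deforming the off-diagonal entries to zero shows that exactly one eigenvalue lies in the first disc. It is real by symmetry.
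\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ks}]
Both $1$ and $w_*$ lie in $\ker\cK_0$, so (1) follows from Lemma~\ref{lem:count}. On odd functions, the linearization of \eqref{ks} at $w_*$ is conjugate to $\cK_0$ acting on even functions modulo constants. It is therefore stable, and the convergence in Lemma~\ref{lem:encl} is exponential.

Let $\mathcal M(\lambda)$ be the monodromy matrix of $\cK h=\lambda h$. The zeros of
\[
E(\lambda,\xi)=e^{-4\pi i\xi}\det(\mathcal M(\lambda)-e^{2\pi i\xi})
\]
are the eigenvalues of $\cK_\xi$, with multiplicity \cite{Gar}. We have $\det\mathcal M=1$, and $\mathcal M$ is similar to $\mathcal M^{-1}$ by the symmetry $Y\mapsto-Y$. So $E$ is a monic quadratic polynomial in $r=2\cos2\pi\xi$, with real coefficients when $\lambda$ is real. Since $E(0,0)=0$, we have $E(0,\xi)=(r-2)(r-\tau)$ for some $\tau\in\R$.

For large $\lambda>0$ we have $E>0$. Indeed, $E$ does not vanish while $w_*$ is scaled down to zero. For $w_*=0$ it equals $|r-2\cosh2\pi\nu|^2$, where $\nu^4+\alpha\nu^2+\lambda=0$.

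Lemma~\ref{lem:edge} now gives $E(0,\frac12)<0$, that is, $\tau<-2$. Hence $E(0,\xi)<0$ for all $0<\xi\le\frac12$. For these $\xi$, zero is not an eigenvalue, and there is a positive eigenvalue. A pair $\pm i\omega$ of eigenvalues would then contradict Lemma~\ref{lem:count}. Together with sectoriality, this proves (2) away from the origin.

By (1), the function $E(\cdot,0)$ has a double zero at $0$ and is positive on $(0,\infty)$. As $E$ is even in $\xi$,
\[
E(\lambda,\xi)=e_0\lambda^2-4\pi^2(2-\tau)\xi^2+O(|\lambda|^3+|\xi|^3),\qquad e_0>0 .
\]
So the two small eigenvalues are $\pm\gamma\xi+o(\xi)$ with $\gamma>0$. By semisimplicity and analytic perturbation theory \cite{Kato}, $\cK_\xi$ acts on their spectral subspace as a matrix $\xi M_1+O(\xi^2)$, where $M_1$ has eigenvalues $\pm\gamma$. The matrix $i\omega-\xi M_1$ is invertible for real $(\omega,\xi)\neq0$ and homogeneous of degree one. This proves (2) near the origin.
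\end{proof}

\section{Cellular fronts: transfer to the reaction-diffusion system}\label{sec:transfer}

\begin{proposition}[From planar to cellular]\label{prop:het}
Assume Hypotheses~\ref{h1}--\ref{h3}. For small $\mu$ with $d_\bot<0$, there are an elliptic cellular front $U$ and an entire solution $u^{\rm het}$ with the same period. Suitable translates of $u^{\rm het}(t)$ stay within $O(|d_\bot|)$ of $\phi$ in $L^\infty$. They converge in $H^2$ over one period, to $\phi$ as $t\to-\infty$ and to $U$ as $t\to\infty$.
\end{proposition}

Rescaling $x$ and $t$ by factors smooth in $\mu$, we may assume $c=d_4=1$. Define $\eps>0$ by $d_\bot=-\alpha\eps^2$, and put $Y=\eps y$ and $T=\eps^4t$. Limits $\mu\to0$ are taken along values with $d_\bot<0$.

\subsection{Front modulation}
Let $\bar h$ denote the mean of $h$ over $Y\in\T$. We set
\begin{equation}\label{ansatz}
u(t,y,z+t+\sigma)=\phi(z)+\eps^4V(T,Y,z),\qquad\sigma=-\eps^2\Big(h(T,Y)+\int_0^T\bar h\Big),\qquad PV=0 .
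\end{equation}
Let $L=D\Delta+\partial_z+f'(\phi)$. Substituting \eqref{ansatz} into \eqref{rd} and adding $\eps^6h\phi'$ to both sides gives
\begin{equation}\label{scaled}
(\partial_t-L+\eps^4P)(\eps^2h\phi'+\eps^4V)=\eps^6G,\qquad
G=(h-\bar h)\phi'+h_Y^2D\phi''+\eps^2\mathcal N,
\end{equation}
where
\begin{align*}
\mathcal N={}&h_{YY}DV_z+2h_YDV_{Yz}-\eps^2(h_T+\bar h)V_z+\eps^2h_Y^2DV_{zz}\\
&+\eps^{-8}\big[f(\phi+\eps^4V)-f(\phi)-\eps^4f'(\phi)V\big].
\end{align*}
We first solve the linear equation in \eqref{scaled}.

\begin{lemma}[Scaled resolvent]\label{lem:res}
There is $c_0>0$ such that the following holds for small $\mu$, $\Real\Lambda\ge-\frac12$, $|\Imag K|\le c_0$ and $j\in\{0,4\}$. For $G\in H^j(\R)$, the problem
\[
(\eps^4\Lambda-L_{\eps K}+\eps^4P)(\eps^2h\phi'+\eps^4V)=\eps^6G,\qquad PV=0,
\]
has a unique solution. It is analytic in $(\Lambda,K)$, and with $\mathfrak d=\Lambda+1-\alpha K^2+K^4$ it satisfies
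\begin{gather*}
(1+|\Lambda|+|K|^2)|h|+(1+|K|)\|V\|_{H^{j+1}}+\|V\|_{H^{j+2}}\lesssim\|G\|_{H^j},\\
(1+|K|)\,|h-\mathfrak d^{-1}\langle e^*,G\rangle|\lesssim\eps^2\|G\|_{H^j}.
\end{gather*}
\end{lemma}

\begin{proof}
For small $c_0$ we have $|\mathfrak d|\gtrsim1+|\Lambda|+|K|^4$, since $1-\alpha^2/4>\frac12$. Put $k=\eps K$ and $\lambda=\eps^4\Lambda$, and fix a small $k_0>0$.

For $|k|\le k_0$, the operator $L_k-\eps^4P$ has a simple eigenvalue $\tilde\lambda$ near zero, with spectral projection $\tilde P$. Both are analytic in $(k^2,\eps^4)$. At $k=0$ they equal $-\eps^4$ and $P$. Thus $\tilde P=P+O(k^2)$ as a map $H^j\to H^{j+2}$, and $\tilde\lambda=\lambda_{\rm lin}(k)-\eps^4+O(\eps^4k^2)$. By \eqref{disp},
\[
\lambda-\tilde\lambda=\eps^4\mathfrak d\,(1+O(k^2)).
\]
Hypotheses~\ref{h2} and~\ref{h3}, continuity in $\mu$, and the elliptic estimate for large $|\lambda|+|k|^2$ give
\[
(\lambda-L_k+\eps^4P)^{-1}=\mathbf 1_{|k|\le k_0}\frac{\tilde P}{\lambda-\tilde\lambda}+\mathcal Q,\qquad
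\|\mathcal Q\|_{H^j\to H^{j+i}}\lesssim(1+|\lambda|+|k|^2)^{i/2-1}
\]
for $i=0,1,2$. The first term contributes $\mathfrak d^{-1}(\langle e^*,G\rangle+O(k^2)\|G\|)$ to $h$ and $O(K^2\mathfrak d^{-1})\|G\|$ to $V$. The second contributes $\eps^4\langle e^*,\mathcal QG\rangle$ to $h$ and $\eps^2(I-P)\mathcal QG$ to $V$. For $|k|>k_0$ we also have $(1+|K|)|\mathfrak d|^{-1}\lesssim\eps^3$. The estimates follow.
\end{proof}

\subsection{Persistence}
\begin{proof}[Proof of Proposition~\ref{prop:het}]
\emph{Step 1: The fixed-point problem.} Let $\chi(T)$ be smooth, with $\chi=0$ for $T\le0$ and $\chi=1$ for $T\ge1$. Let $\cX$ be the Banach algebra of functions
\[
G=G_1+\chi G_\infty,\qquad G_1\in H^4(\R\times\T\times\R),\quad G_\infty\in H^4(\T\times\R),
\]
that are even in $Y$. The symbols in Lemma~\ref{lem:res} are Lipschitz in $\Lambda\in i\R$ by Cauchy's estimate. So the associated Fourier multipliers preserve this decomposition, and they act on $G_\infty$ through their values at $\Lambda=0$.

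Hence \eqref{scaled} is a fixed-point equation $G=\cT_\mu(G)$ in $\cX$. The lemma controls every factor in $\mathcal N$. It shows that $\cT_\mu$ converges as $\mu\to0$, in $C^1$ on bounded sets, to the quadratic map
\[
\cT_0(G)=(h-\bar h)\phi'+h_Y^2D\phi'',\qquad h=(\partial_T+1+\alpha\partial_Y^2+\partial_Y^4)^{-1}\langle e^*,G\rangle .
\]
The identity $L_0(z\phi')=2D\phi''+\phi'$ gives $\langle e^*,D\phi''\rangle=-\frac12$, as in \cite{dRvW}. So $G=\cT_0(G)$ amounts to
\begin{equation}\label{ksh}
h_T+\bar h+\alpha h_{YY}+h_{YYYY}+\tfrac12h_Y^2=0 .
\end{equation}

\emph{Step 2: The connecting orbit.} Let $w$ be the orbit from Proposition~\ref{prop:ks}. Define $h$ by $h_Y=w$, with $\bar h$ the bounded solution of $\bar h_T+\bar h=-\frac12\overline{w^2}$. This solves \eqref{ksh} and gives a fixed point $G^0\in\cX$ of $\cT_0$.

We claim that $I-\cT_0'(G^0)$ is onto. For a right-hand side $F\in\cX$ we have to solve
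\[
\tilde h_T+\bar{\tilde h}+\alpha\tilde h_{YY}+\tilde h_{YYYY}+w\tilde h_Y=\langle e^*,F\rangle .
\]
On even functions, the limiting equation at $T=\infty$ is exponentially stable by Proposition~\ref{prop:ks}(1). The limiting equation at $T=-\infty$ is hyperbolic. First solve the stationary problem at $T=\infty$ and subtract $\chi$ times its solution. The remaining right-hand side is in $H^4$. Solve near $T=-\infty$ by the exponential dichotomy, and continue forward in time. Stability at $T=\infty$ and parabolic regularity put this solution and its $Y$-derivative in $H^4$. This proves the claim.

Since $\cX$ is a Hilbert space, $I-\cT_0'(G^0)$ has a bounded right inverse. The contraction principle then gives fixed points $G^\mu\to G^0$ of $\cT_\mu$. Through \eqref{ansatz}, they define $u^{\rm het}$. Their limits $(h_\infty,V_\infty)$ at $T=\infty$ define the cellular front
\[
U(y,z)=(\phi+\eps^4V_\infty)\big(\eps y,\,z+\eps^2h_\infty(\eps y)\big),\qquad\kappa=\eps,\quad c_U=1-\eps^6\bar h_\infty .
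\]
The bound and the convergence statements follow from $G^\mu\in\cX$. Since $\partial_Yh_\infty\to w_*$, we have $U_y\ne0$. By parity, $U_y$ and $U_z$ are linearly independent.

\emph{Step 3: Ellipticity.} In the coordinates of \eqref{ansatz}, each perturbation of $U$ can be written uniquely as $\eps^2\tilde h\,(\phi'+\eps^4\partial_zV_\infty)+\eps^4\tilde V$ with $P\tilde V=0$. It corresponds to varying $\sigma$ by $-\eps^2\tilde h$ and $V$ by $\tilde V$. Linearize the computation leading to \eqref{scaled}, and apply Lemma~\ref{lem:res} with $K\in\Xi+\Z$. The resolvent equation for $\eps^4\Lambda-\cL_{\eps\Xi}$ becomes equivalent to
\[
(I-\mathcal A_\mu(\Lambda,\Xi))G=F\qquad\text{in }L^2(\T\times\R).
\]
The operators $\mathcal A_\mu$ are analytic in $(\Lambda,\Xi)$. They converge in norm, uniformly for $\Real\Lambda\ge-\frac12$ and $|\Imag\Xi|\le c_0$, to the compact operators
\[
\mathcal A_0G=\mathcal B\tilde h:=\tilde h\phi'+2w_*(\partial\tilde h)D\phi'',\qquad
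\tilde h=(\Lambda+1+\alpha\partial^2+\partial^4)^{-1}\langle e^*,G\rangle,
\]
where $\partial=\partial_Y+i\Xi$. The kernel of $I-\mathcal A_0$ is isomorphic to that of $\Lambda-\cK_\Xi$, and
\[
(I-\mathcal A_0)^{-1}=I+\mathcal B(\Lambda-\cK_\Xi)^{-1}\langle e^*,\cdot\rangle .
\]
Let $\Lambda=i\Omega$ with $\zeta=(\Omega,\Xi)$ real and $|\Xi|\le\frac12$. By Proposition~\ref{prop:ks}(2), the operator $I-\mathcal A_\mu$ is invertible outside any fixed neighborhood of $\zeta=0$ once $\mu$ is small.

Near $\zeta=0$, Lyapunov--Schmidt reduction onto the two-dimensional kernel of $I-\mathcal A_0(0,0)$ gives analytic $2\times2$ matrices $m_\mu(\zeta)$. They converge to $m_0(\zeta)$ uniformly on a complex neighborhood. We have $m_0(0)=0$ and $\|m_0(\zeta)^{-1}\|\lesssim|\zeta|^{-1}$ for real $\zeta\ne0$. We also have $m_\mu(0)=0$, because $\ker\cL_0$ contains $U_y$ and $U_z$. In particular, this kernel has dimension exactly two. Cauchy's estimate gives $\|m_\mu(\zeta)-m_0(\zeta)\|\le o(1)|\zeta|$. Hence $\|m_\mu(\zeta)^{-1}\|\lesssim|\zeta|^{-1}$.

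For large $|\omega|$, the bound \eqref{ell} follows from sectoriality. Thus \eqref{ell} holds, with a constant depending on $\mu$.
\end{proof}

\section{Linear theory: weighted estimates and right inverse}\label{sec:lin}
In this section and the next, $U$ is a fixed elliptic cellular front. We rescale so that $\kappa=c_U=1$. Let $N\ge4$ be an integer and let $0<\delta\le s\le\frac14$. Implicit constants may depend on $U$, but not on $N$, $s$ or $\delta$.

\subsection{A nearly critical norm}
We work with functions of $(t,y,z)$ that have period $2\pi N$ in $y$. We also use \emph{interface functions}, which depend on $(t,y)$ alone and whose norms are taken in these two variables. The variable dual to $(t,y)$ is $\zeta=(\omega,\xi)\in\R\times N^{-1}\Z$. Each value of $\xi$ has mass $1/N$. Put
\[
\rho(\zeta)=N^{-1}+\min\{1,\operatorname{dist}(\zeta,\{0\}\times\Z)\}.
\]
This function is $1$-Lipschitz and at least $1/N$. So integrals of its powers are comparable to the corresponding Lebesgue integrals in the plane.

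Let $\mathsf m$ be the Fourier multiplier with symbol $m=s^{-1/2}\rho^{1-s}$, and define
\[
\|F\|=\|\mathsf mF\|_{H^2}.
\]
Let $\tn F$ be the operator norm of multiplication by $F$ with respect to $\|\cdot\|$. Let $\|F\|_\ul$ be the supremum of the $H^2$-norms over the sets where $(t,y)$ lies in a unit disc and $z$ is unrestricted.

A function $W(y,z)$ is \emph{localized} if it has period $2\pi$ in $y$ and lies in $H^k(\T\times\R)$ for all $k$. Since $\mathsf m$ commutes with multiplication by $2\pi$-periodic functions, we have $\|qW\|\lesssim\|q\|$ for interface functions $q$ and localized $W$. For the same reason, $\tn W\lesssim1$ whenever $W(y,z)$ has period $2\pi$ and is bounded with all derivatives.

\begin{lemma}[Products and compositions]\label{lem:alg}
We have $\|F\|_\infty\lesssim\|F\|_\ul\lesssim\|F\|$ and $\tn F\lesssim\|F\|$. If $g$ is smooth and $\|v\|_\ul\le1$, then
\begin{equation}\label{comp}
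\|g(U+v)-g(U)-g'(U)v\|\lesssim\|v\|_\ul\|v\| .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is Sobolev's embedding. The integral of $m^{-2}$ over any unit square is $O(1)$. For a unit-scale cutoff $\chi(t,y)$, we thus have
\[
|\hat\chi*\hat F|^2\le(|\hat\chi|*m^{-2})(|\hat\chi|*|m\hat F|^2)\lesssim|\hat\chi|*|m\hat F|^2 .
\]
Applied to $F$ and its derivatives, this gives $\|F\|_\ul\lesssim\|F\|$.

The function $\varpi(\zeta)=e^{-\omega^2}\cos^2\pi\xi$ is the Fourier transform of a symmetric probability measure on $\R\times2\pi\Z$. The Taylor coefficients of $1-(1-x)^{1-s}$ are nonnegative and sum to one. So $(1-\varpi)^{1-s}=1-\hat\nu$ for another such measure $\nu$. Since $\rho^{2-2s}\approx N^{2s-2}+(1-\varpi)^{1-s}$, we get
\[
s\|F\|^2\approx N^{2s-2}\|F\|_{H^2}^2+\int\|F(\cdot+h)-F\|_{H^2}^2\,d\nu(h).
\]
The product bound now follows from $\|FG\|_{H^2}\lesssim\|F\|_\ul\|G\|_{H^2}$ and the Leibniz rule for differences.

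The shifts $h$ leave $U$ invariant. So the $h$-difference of the function in \eqref{comp} is an average of $(g'(U+\tilde v)-g'(U))(v(\cdot+h)-v)$, where $\tilde v$ is a convex combination of $v$ and $v(\cdot+h)$. The first factor has $\ul$-norm $O(\|v\|_\ul)$. The $H^2$-norm of the function itself is estimated in the same way, and \eqref{comp} follows.
\end{proof}

A smooth function $b$ on $\R^2$ is a \emph{$\delta$-symbol} if it equals a constant $b_\infty$ for $|x|\ge N$ and
\[
|\partial^\beta b(x)|\le C_\beta\,\delta\,(1+|x|)^{-|\beta|}\qquad\text{for }|\beta|\ge1 .
\]
The function $b$ itself need not be small. We extend it periodically from $|x_1|\le\pi N$, and write $b_{[\tau]}(t,y,z)=b(y,t+\tau z)$ for $\tau\in[0,1]$. Note that
\begin{equation}\label{shift}
b_{[1]}-b_{[0]}=z\int_0^1(\partial_2b)_{[\tau]}\,d\tau .
\end{equation}
Let $\PP$ be the multiplier $\zeta\otimes\zeta/|\zeta|^2$, acting on pairs $q=(q_0,q_1)$ of interface functions. Each pair in its range has the form $(\psi_t,\psi_y)$ with $\psi$ of period $2\pi N$.

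\begin{lemma}[Symbol bounds]\label{lem:symb}
Let $b$ be a $\delta$-symbol and let $W$ be localized. Then
\begin{gather}
\tn{b_{[\tau]}}\lesssim\|b\|_\infty+\delta/s,\qquad\|[\PP,b_{[0]}]q\|\lesssim(\delta/s)\|q\|,\label{mult}\\
\|(b-b_\infty)_{[\tau]}W\|\lesssim N^s\delta/s,\qquad\|(\nabla b)_{[\tau]}W\|\lesssim\delta s^{-1/2}.\label{size}
\end{gather}
\end{lemma}

\begin{proof}
Derivatives of $\delta$-symbols are $\delta$-symbols of size $O(\delta)$. For fixed $z$, the function $b_{[\tau]}$ is a translate of $b_{[0]}$. By the Leibniz rule, it therefore suffices to treat $b_{[0]}$ and the norm $\|\mathsf m\,\cdot\|_{L^2}$ in two variables.

Let $\hat b$ be the Fourier transform of $b_{[0]}-b_\infty$. We claim that
\[
|\hat b(\zeta)|\lesssim\delta\,(|\zeta|+N^{-1})^{-2}(1+|\zeta|)^{-3}.
\]
For $|\zeta|\le1/N$, this follows from $\int|b-b_\infty|\lesssim\int|x||\nabla b|\lesssim\delta N^2$. Otherwise, a dyadic partition of $\nabla b$ gives $|\zeta||\hat b|\lesssim\delta\sum_{j\ge0}2^j(1+2^j|\zeta|)^{-4}$, which proves the claim. Since $\rho\le|\zeta|+N^{-1}$, integration yields \eqref{size}.

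For \eqref{mult}, write $\mathsf mb\mathsf m^{-1}=b+[\mathsf m,b]\mathsf m^{-1}$. We must bound $[\mathsf m,b]\mathsf m^{-1}$ and $\mathsf m[\PP,b]\mathsf m^{-1}$ on $L^2$. Up to a constant, their Fourier kernels are
\[
\hat b(\zeta-\zeta')\Big(\frac{m(\zeta)}{m(\zeta')}-1\Big),\qquad
\hat b(\zeta-\zeta')\big(\PP(\zeta)-\PP(\zeta')\big)\frac{m(\zeta)}{m(\zeta')}.
\]
Put $\rho=\rho(\zeta)$, $\rho'=\rho(\zeta')$ and $r=|\zeta-\zeta'|+N^{-1}$. Then $|\rho-\rho'|\le r$ and $|\PP(\zeta)-\PP(\zeta')|\lesssim\min\{1,r/\rho'\}$. So both kernels are $O(\delta(1+|\zeta-\zeta'|)^{-3}k)$, where
\[
k=\begin{cases}\rho^{-1-s}(\rho')^{s-1},&\rho\ge2\rho',\\(\rho')^{-2},&\rho'\ge2\rho,\\(\rho'r)^{-1},&\text{otherwise.}\end{cases}
\]
On every unit square, polar coordinates give
\[
\int\frac k{\rho'}\,d\zeta'\lesssim\frac1{s\rho},\qquad\int\frac k\rho\,d\zeta\lesssim\frac1{s\rho'}.
\]
The factor $1/s$ comes only from the first case. Schur's test with the weight $1/\rho$ gives the bound $\delta/s$ for both operators.
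\end{proof}

\subsection{The linearized modulation operator}
Let $\cZ$ be the space of pairs $(q,v)$, where $q=(q_0,q_1)$ consists of $\R^2$-valued interface functions with $\PP q=q$, and $v(t,y,z)\in\R^n$. Its norm is
\[
\|(q,v)\|_\cZ=\|q\|+\|\partial_yq\|+\|v_t\|+\sum_{|\beta|\le2}\|\partial_x^\beta v\| .
\]
Define
\[
\cD(q,v)=(\partial_t-\cL)v-q_0\cdot\nabla U+2D\,q_1\cdot\nabla U_y+D\,\partial_yq_1\cdot\nabla U .
\]
If $q=(\psi_t,\psi_y)$, then $\cD(q,v)=(\partial_t-\cL)(v-\psi\cdot\nabla U)$.

\begin{lemma}[Right inverse]\label{lem:inv}
There is a linear map $\mathcal G$ with $\cD\mathcal GF=F$ and $\|\mathcal GF\|_\cZ\lesssim\|F\|$.
\end{lemma}

\begin{proof}
Take the Fourier transform in $t$ and the Bloch transform in $y$. On the fiber $\zeta=(\omega,\xi)$, where $|\xi|\le\frac12$, both $\mathsf m$ and $\partial_t$ act as scalars. So it suffices to prove fiberwise bounds for data in $H^j(\T\times\R)$, $j=0,2$. For $\zeta\neq0$, put $W=(i\omega-\cL_\xi)^{-1}\check F$.

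For $|\zeta|\ge\frac14$, take $\check q=0$ and $\check v=W$. By \eqref{ell} and elliptic regularity,
$(1+|\omega|)\|W\|_{H^j}+\|W\|_{H^{j+2}}\lesssim\|\check F\|_{H^j}$.

For $|\zeta|<\frac14$, the same tools give $|\zeta|\|W\|_{H^{j+2}}\lesssim\|\check F\|_{H^j}$. Write $W=\check v-\check\psi\cdot\nabla U$ with $\check v\perp\ker\cL_0$, and put $\check q=(i\omega\check\psi,i\xi\check\psi)$. Then $|\check q|\lesssim\|\check F\|_{L^2}$. Moreover,
\[
\cL_0\check v=\cL_0W=-\check F+(i\omega+\cL_0-\cL_\xi)W
\]
is $O(\|\check F\|_{H^j})$ in $H^j$. As $\cL_0$ is Fredholm, $\|\check v\|_{H^{j+2}}\lesssim\|\check F\|_{H^j}$. For real $F$, we take the real part of the resulting pair.
\end{proof}

The next lemma identifies a strain that the cells can absorb by changing their profile.

\begin{lemma}[Admissible strain]\label{lem:strain}
There are a symmetric positive-definite $2\times2$ matrix $S$ with $\det S=1$ and a localized function $W_S$ such that $\cL W_S=2D\,S:\nabla^2U$.
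\end{lemma}

\begin{proof}
Let $\mathcal V$ be the space of real matrices $A$ for which $2D\,A:\nabla^2U$ lies in the range of $\cL_0$. It contains $J$. Since the range has codimension two, $\mathcal V$ also contains a symmetric $S\neq0$.

Suppose that $\det S\le0$. As $\det(S+rJ)=\det S+r^2$, the space $\mathcal V$ then contains a nonzero matrix $a\otimes(\xi,\omega)$. Put $g=a\cdot\nabla U\ne0$. The range of $\cL_0$ contains $2D(\xi g_y+\omega g_z)$ and $\cL_0(zg)=2Dg_z+g$. So $2\xi Dg_y-\omega g=\cL_0W$ for some $W$. It follows that
\[
(i\tau\omega-\cL_{\tau\xi})(g-i\tau W)=O(\tau^2)\qquad\text{as }\tau\to0,
\]
which contradicts \eqref{ell}. Hence $S$ is definite, and we may normalize it. Elliptic regularity shows that $W_S$ is localized.
\end{proof}

\section{Nonlinear theory: twisting scheme}\label{sec:twist}

\subsection{The twist map}
Fix $\Theta>0$. Put $r(x)=(x\cdot Sx)^{1/2}$ and $r_1=N/\|S^{-1/2}\|$, so that $r\le r_1$ implies $|x|\le N$. Let $\chi_0$ be smooth and nonincreasing, with $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$. For large $N$, set
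\[
\chi(r)=\chi_0(2r/r_1)-\chi_0(r),\qquad\delta=\frac\Theta{\log(r_1/2)},\qquad
\theta(x)=\delta\int_{r(x)}^\infty\chi(r')\,\frac{dr'}{r'} .
\]
Then $\theta=\Theta$ for $r\le1$ and $\theta=0$ for $r\ge r_1$. Also $\nabla\theta=-\delta\chi\,Sx/r^2$, where we abbreviate $\chi(r(x))$ to $\chi$.

We take $s=\Gamma\delta$, with $\Gamma\ge1$ to be fixed independently of $N$. For large $N$ we have $s\le\frac14$ and
\begin{equation}\label{Ns}
N^s\le e^{2\Gamma\Theta}.
\end{equation}
Constants written $C_\Theta$ may depend on $\Theta$ and $\Gamma$, but not on $N$. Constants implicit in $\lesssim$ depend on none of the three.

Let $a$ be smooth on $\R^2\setminus\{0\}$, homogeneous of degree zero, and equal to a branch of $\arg(S^{1/2}x)$ outside the sector $\Omega_+=\{x_2\ge|x_1|\}$. Define
\[
\varphi=aSx+Jx,\qquad R=R_\theta,\qquad\Phi(x)=R\,(x+\delta\chi\varphi).
\]
The map $\Phi$ is the identity for $|x|\ge N$. We extend $\Phi(x)-x$ with period $2\pi N$ in $x_1$. Differentiation gives $\nabla\Phi=R(I+A)$, where
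\begin{equation}\label{A}
A=bS+A_++\delta\varphi\otimes\nabla\chi+\delta\chi\,J\varphi\otimes\nabla\theta,\qquad b=\delta\chi a,
\end{equation}
and
\[
A_+=\delta\chi\,\big(J+Sx\otimes\nabla a-r^{-2}Jx\otimes Sx\big).
\]
Outside $\Omega_+$ we have $\nabla a=Jx/r^2$, because $\det S=1$. Since $Sx\otimes Jx-Jx\otimes Sx=-r^2J$, the matrix $A_+$ vanishes there. In particular, $(A_+)_{[0]}=0$ for $t\le0$.

The functions $R^{\pm1}$ and $\nabla\Phi$ are bounded $\delta$-symbols. The functions $A$, $A_+$, $b$ and $R^{-1}\nabla^2\Phi$ are $\delta$-symbols of size $O(\delta)$ that vanish for $|x|\ge N$.

\subsection{The perturbation equation}
Given $(q,v)\in\cZ$, define $\psi(t,y)\in\R^2$, up to a constant, by
\[
(\psi_t,\psi_y)=\PP(R_{[0]}q).
\]
Here $R_{[0]}$ rotates each of $q_0$ and $q_1$. We seek $u$ in the form
\begin{equation}\label{ans2}
u(t,X_t(x))=w(t,x),\qquad X_t(y,z)=\Phi(y,z+t)+\psi(t,y),\qquad w=U+v_S+v,
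\end{equation}
where $v_S=b_{[1]}W_S$. Set
\[
(p_0,p_1)=R_{[1]}^{-1}(\psi_t,\psi_y),\qquad B=A_{[1]}+p_1\otimes e_1,\qquad E_{jk}=R_{[1]}^{-1}\partial_j\partial_kX_t,
\]
and $M=(I+B)^{-1}$. Then $\nabla X_t=R_{[1]}(I+B)$ and $(\nabla X_t)^{-1}\partial_tX_t=e_2+Mp_0$. By the chain rule, \eqref{rd} is equivalent to the vanishing of
\[
\cF(q,v)=w_t-w_z-D\Delta w-f(w)+\cC(\bg)w,
\]
where $\bg=(B,p_0,E)$ and
\[
\cC(\bg)w=-(Mp_0)\cdot\nabla w-D\,(MM^\top-I):\nabla^2w+D\sum_{j,k}(MM^\top)_{jk}\,(ME_{jk})\cdot\nabla w .
\]
The coefficients of $\cC$ are analytic functions of $\bg$ near $0$, and they vanish at $0$. The linear part of $\cC$ is
\[
\cC_1(\bg)w=-p_0\cdot\nabla w+2D\,B:\nabla^2w+D\,(E_{11}+E_{22})\cdot\nabla w .
\]
Write $\bg=\bg_\Phi+\bg_\psi$, where $\bg_\Phi=(A,0,R^{-1}\nabla^2\Phi)_{[1]}$ and $\bg_\psi$ is linear in $q$. For localized $W$, Lemmas~\ref{lem:alg} and~\ref{lem:symb} give
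\begin{equation}\label{gest}
\tn{\bg_\Phi}\lesssim\Gamma^{-1},\qquad\tn{\bg_\psi}+\|\bg_\psi W\|\lesssim\|q\|+\|\partial_yq\| .
\end{equation}
Together with \eqref{Ns}, they also give
\begin{equation}\label{vS}
\tn{v_S}\lesssim\Gamma^{-1},\qquad\|v_S\|_\ul\lesssim\delta,\qquad\|v_S\|\le C_\Theta .
\end{equation}
Finally, put $Q(v)=f(U+v)-f(U)-f'(U)v$.

\subsection{Nonlinear estimates}
The only large part of the residual is
\[
F_+=2D\,(A_+)_{[0]}:\nabla^2U,
\]
which vanishes for $t\le0$.

\begin{lemma}[Residual]\label{lem:resid}
For large $N$, we have $\|\cF(0,0)-F_+\|\le C_\Theta\delta^{1/2}$.
\end{lemma}

\begin{proof}
We have
\[
\cF(0,0)=(\partial_t-\cL)v_S+\cC(\bg_\Phi)(U+v_S)-Q(v_S).
\]
The first term contains $-b_{[1]}\cL W_S$. By Lemma~\ref{lem:strain}, this cancels the contribution of $bS$ to $\cC_1(\bg_\Phi)U$. Subtract $F_+$, using \eqref{shift} for $A_+$ and the fact that $z\nabla^2U$ is localized. Apart from $Q(v_S)$, every remaining term is a localized function times a coefficient of one of three kinds, possibly averaged over $\tau$.
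\begin{itemize}
\item A derivative of a $\delta$-symbol, possibly multiplied by $R^{-1}$. These terms come from $b$, $A_+$ and $\nabla\Phi$. By Lemma~\ref{lem:symb}, their norm is $O(\delta s^{-1/2})$.
\item A $\delta^2$-symbol vanishing for $|x|\ge N$. These come from the last term in \eqref{A}, from $(\cC-\cC_1)(\bg_\Phi)U$ and from $\cC(\bg_\Phi)v_S$. Their norm is $O(N^s\delta^2/s)$.
\item The matrix $\delta\varphi\otimes\nabla\chi$. It is $\delta$ times a sum of two fixed bump functions, one of them dilated by $r_1$. By scaling, its norm is $O(\delta s^{-1/2}N^s)$.
\end{itemize}
Finally, $\|Q(v_S)\|\le C_\Theta\delta$ by \eqref{comp} and \eqref{vS}. The claim follows from $s=\Gamma\delta$ and \eqref{Ns}.
\end{proof}

\begin{lemma}[Lipschitz bound]\label{lem:lip}
Let $\Gamma$ be large, and then let $N$ be large. On the ball $\|(q,v)\|_\cZ\le\delta^{1/3}$, the map
\[
\mathcal E(q,v)=\cF(q,v)-\cF(0,0)-\cD(q,v)
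\]
has Lipschitz constant at most $C\Gamma^{-1}+C_\Theta\delta^{1/3}$, with $C$ independent of $\Gamma$, $\Theta$ and $N$.
\end{lemma}

\begin{proof}
We write $\mathcal E=\mathcal E_1+\mathcal E_2-\mathcal E_3$, where
\begin{align*}
\mathcal E_1&=\cC_1(\bg_\psi)U-\cD(q,0),\\
\mathcal E_2&=[\cC(\bg)-\cC(\bg_\Phi)-\cC_1(\bg_\psi)]U+[\cC(\bg)-\cC(\bg_\Phi)]v_S+\cC(\bg)v,\\
\mathcal E_3&=Q(v_S+v)-Q(v_S).
\end{align*}

\emph{Step 1: The rotation.} The linear map $\mathcal E_1$ consists of $p_0-q_0$, $p_1-q_1$ and $R_{[1]}^{-1}\psi_{yy}-\partial_yq_1$, multiplied by derivatives of $U$. By \eqref{shift} and \eqref{mult}, replacing $R_{[1]}^{-1}$ with $R_{[0]}^{-1}$ changes it by an operator of norm $O(\Gamma^{-1})$. The factor $z$ is absorbed by $\nabla U$. Since $\PP q=q$,
\begin{align*}
R_{[0]}^{-1}(\psi_t,\psi_y)-q&=R_{[0]}^{-1}[\PP,R_{[0]}]q,\\
R_{[0]}^{-1}\partial_y(\psi_t,\psi_y)-\partial_yq&=R_{[0]}^{-1}\big([\PP,R_{[0]}]\partial_yq+\PP((\partial_1R)_{[0]}q)\big).
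\end{align*}
By \eqref{mult}, both expressions have norm $O(\Gamma^{-1})\|(q,v)\|_\cZ$.

\emph{Step 2: The geometric nonlinearity.} Expand the coefficients of $\cC$ in power series. By \eqref{gest}, these converge in the norm $\tn\cdot$. Consider the difference of two values of $\mathcal E_2$. Each monomial in it contains either a difference of $\bg_\psi$ times a localized function, or a spatial derivative of order at most two of a difference of $v$. We estimate this factor in $\|\cdot\|$.

Each monomial also contains at least one further factor, which is an entry of $\bg_\Phi$ or $\bg_\psi$, or $(\partial^\beta b)_{[1]}$ with $|\beta|\le2$. We estimate all such factors in $\tn\cdot$, where they are $O(\Gamma^{-1}+\delta^{1/3})$. Summing the series gives the Lipschitz constant $O(\Gamma^{-1}+\delta^{1/3})$.

\emph{Step 3: The reaction term.} The derivative of $\mathcal E_3$ is multiplication by $f'(U+v_S+v)-f'(U)$. Split off $f''(U)(v_S+v)$ and apply \eqref{comp} with $g=f'$. By \eqref{vS}, the multiplier norm is at most a constant times
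\[
\tn{v_S}+\|v\|+\|v_S+v\|_\ul\|v_S+v\|\lesssim\Gamma^{-1}+C_\Theta\delta^{1/3}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Fix $\Gamma$ so large that $C\Gamma^{-1}\|\mathcal G\|\le\frac14$, with $C$ from Lemma~\ref{lem:lip} and the uniform bound on $\mathcal G$ from Lemma~\ref{lem:inv}. As $N\to\infty$, we have $\delta\to0$. By Lemmas~\ref{lem:resid} and~\ref{lem:lip}, the map
\[
(q,v)\mapsto-\mathcal G\big[\cF(0,0)-F_++\mathcal E(q,v)\big]
\]
is then a contraction of the ball of radius $\delta^{1/3}$ in $\cZ$. Its fixed point satisfies $\cF(q,v)=F_+$. Hence $\cF(q,v)=0$ for $t\le0$.

By Lemma~\ref{lem:alg}, both $w$ and $X_t$ are $C^1$ in $t$ and $C^2$ in $x$, and
\[
\|w-U\|_\infty+\|\nabla X_t-R_{[1]}\|_\infty\lesssim\delta^{1/3},\qquad\|\nabla\theta\|_\infty\lesssim\delta .
\]
Since $(\nabla X_t)^{-1}$ is bounded, Hadamard's theorem shows that $X_t$ is a diffeomorphism of $\R^2$. It commutes with translation by $2\pi Ne_1$. So \eqref{ans2} defines a bounded classical solution $u^\circ$ on $t\le0$, with the required period and estimate.

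Let $t\to-\infty$ with $N$ fixed. Then $v(t)\to0$ in $L^2\cap L^\infty$ over one period, and $\psi_y(t)\to0$ uniformly. The region where $\Phi(y,z+t)$ differs from $(y,z+t)$, or $v_S$ from zero, has fixed size. It recedes to $z=+\infty$, where $U$ is exponentially close to $\phi_+$. Therefore
\[
u^\circ(t,\cdot+te_2+\psi(t,0))-U\to0\qquad\text{in }L^2\cap L^\infty\text{ over one period.}
\]
Parabolic smoothing over one unit of time gives convergence of translates in $H^2$.
\end{proof}

We next join $u^{\rm het}$ to $u^\circ$. The argument is a version of the inclination lemma for semiflows; compare \cite{HL}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $U$ and $u^{\rm het}$ from Proposition~\ref{prop:het}. Take $N$ and $u^\circ$ from Theorem~\ref{thm:twist}, applied with a small fraction of $\min\{\eta,|d_\bot|\}$ in place of $\eta$. We work in $U+H^2$ on the cylinder of circumference $2\pi N/\kappa$, in the frame moving with speed $c_U$.

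\emph{Step 1: Removing translations.} On this cylinder, $\cL$ has finitely many unstable eigenvalues. By ellipticity, its only spectrum on the imaginary axis is $0$, with eigenspace spanned by $U_y$ and $U_z$. This eigenvalue is semisimple by \eqref{ell} with $\xi=0$. Let $E^u$ and $E^s$ be the unstable and stable spectral subspaces, and put $\Sigma=U+(E^u\oplus E^s)$.

By the implicit function theorem, each $u$ near $U$ has a unique small translate $\Pi(u)\in\Sigma$. Let $\cS$ be the time-one map followed by $\Pi$. The time-one map is smoothing, so $\cS$ is $C^1$ near $U$ in $\Sigma$. Its derivative at $U$ is the restriction of $e^\cL$. Thus $U$ is a hyperbolic fixed point of $\cS$.

In a small box around $U$, the local stable and unstable manifolds are $C^1$ graphs $x^u=g^s(x^s)$ and $x^s=g^u(x^u)$. Consider the translates of $u^{\rm het}(j)$ and $u^\circ(-j)$ in $\Sigma$, for large integers $j$. After adjustment by multiples of the period of $U$, they form a forward and a backward orbit of $\cS$, both converging to $U$. So they lie on these graphs. Fix such translates $x_{\rm in}$ of $u^{\rm het}(j_1)$ and $x_{\rm out}$ of $u^\circ(-j_1)$ in the interior of the box.

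We recall a standard consequence of the contraction principle at a hyperbolic fixed point. For every $k$ and every admissible $x^s$, there is a unique orbit $x_0,\dots,x_k$ in the box with $x_0^s=x^s$ and $x_k^u=x_{\rm out}^u$. The component $x_0^u=g_k(x^s)$ is continuous in $x^s$. As $k\to\infty$, we have $g_k\to g^s$ and $x_k\to x_{\rm out}$, uniformly in $x^s$.

\emph{Step 2: Transversality.} Choose an integer $j_0$ and a translate $u_*$ of $u^{\rm het}(-j_0)$ with $\|u_*-\phi\|_\infty\le\eta/2$. Evolution for the time $j_0+j_1$, a fixed translation and $\Pi$ together define a $C^1$ map $\Psi$ from a neighborhood of $u_*$ into $\Sigma$, with $\Psi(u_*)=x_{\rm in}$.

The linearized evolution has dense range. Indeed, a functional annihilating the range gives a solution of the adjoint parabolic system that vanishes after a finite time. The principal part $D\Delta$ is self-adjoint and the lower-order coefficients are bounded. So this solution vanishes identically by backward uniqueness \cite{LM}. At a smooth point, the derivative of $\Pi$ is a bounded map of $H^2$ onto $E^u\oplus E^s$. Hence $\Psi'(u_*)$ has dense range.

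Since $E^u$ is finite-dimensional, the derivative of $\Psi^u-g^s\circ\Psi^s$ at its zero $u_*$ is onto $E^u$. Restrict this map to an affine subspace through $u_*$ on which the derivative is an isomorphism. It then has degree $\pm1$ on every sufficiently small ball around $u_*$. For large $k$, the map $\Psi^u-g_k\circ\Psi^s$ therefore has a zero $u_0$ in any prescribed such ball.

\emph{Step 3: Conclusion.} The orbit of $\Psi(u_0)$ stays in the box for $k$ steps and ends arbitrarily close to $x_{\rm out}$. Put $T=j_0+2j_1+k$. Choose first the box small, then the ball small, and finally $k$ large. By continuous dependence, the solution exists on $[0,T]$. At each time it is as close as we wish to a translate of $U$, or of a state on $u^{\rm het}$ or $u^\circ$. At time $T$ it is as close as we wish to a translate of $u^\circ(0)$. Both assertions follow, with $X_t$ a translation or a translate of one of the maps in Theorem~\ref{thm:twist}.
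\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For $e$, $\Theta>0$ and an integer $j\ge1$, let $O_{e,\Theta,j}$ be the set of $v_0\in C_0(\R^d)$ for which there are $t>j$ and $x_0\in\R^d$ with
\begin{equation}\label{open}
\sup_{|x|\le j}|u(t,x_0+x)-U_{e,\Theta}(x)|<1/j .
\end{equation}
This set is open by continuous dependence. We show that it is dense.

Take $u_0$ from Theorem~\ref{thm:main} with $T_0>j$ and small $\eta$, and regard it as a function of $(y\cdot e,z)$. By \eqref{wind},
\[
X_T(x)=X_T(0)+R_\Theta x+O(\eta(1+|x|)^2).
\]
So its solution satisfies \eqref{open} if $\eta$ is small enough.

Let $v_0\in C_0(\R^d)$. Let $0\le\chi\le1$ be a compactly supported cutoff equal to one near the origin, and put
\[
v_k=v_0+\big[\chi(\cdot/k)(u_0-\phi)\big](\cdot-(ke,0)).
\]
Then $v_k\in C_0(\R^d)$ and $\|v_k-v_0\|_\infty\le\eta$. The data $(\phi+v_k)(\cdot+(ke,0))$ converge to $u_0$ boundedly and locally uniformly. By global solvability, their solutions are uniformly bounded on $[0,T]$. Gr\"onwall's inequality in the norm $\sup_xe^{-|x|}|\cdot|$ shows that they converge locally uniformly at time $T$. Hence $v_k\in O_{e,\Theta,j}$ for large $k$, which proves density.

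Now intersect these sets over all $j$ and over a countable dense set of pairs $(e,\Theta)$. Baire's theorem and a diagonal argument finish the proof.
\end{proof}

\section{Outlook and open problems}
The Cauchy--Riemann picture suggests that $N$ cells allow a rotation of order $\log N$. Our estimates lose a further logarithm through \eqref{Ns}. Removing this loss should yield fronts shaped like logarithmic spirals of fixed pitch.

It is natural to ask whether overturning occurs almost surely for spatially stationary random data, and at what rate per unit length and time. Theorem~\ref{thm:generic} does not answer this.

The interfaces constructed here stay embedded up to the time $T$. We do not know whether an arbitrarily weak instability can make different parts of a front collide. We also do not know whether overturning occurs for every front with $d_\bot<0$, far from threshold. Theorem~\ref{thm:twist} and the argument of Section~\ref{sec:proofs} apply there whenever the planar front connects to an elliptic cellular one.

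\appendix
\section{An explicit example}\label{app}
Let $F_j(v)=v(1-v)(2jv-j+\frac12)$ for $j=1,2$. For a small fixed $\beta>0$, consider
\begin{align*}
\partial_tu_1&=\Delta u_1+F_1(u_1)+\beta(1+\mu)(u_1-u_2),\\
\partial_tu_2&=2\Delta u_2+F_2(u_2)+2\beta(u_1-u_2).
\end{align*}
The maximum principle for each component shows that this system is globally solvable. The function $g(z)=(1+e^z)^{-1}$ satisfies $jg''+\frac12g'+F_j(g)=0$ for $j=1,2$. So $\phi=(g,g)$ is a planar front with $c=\frac12$.

By Sturm--Liouville theory, each scalar operator $j\partial_{zz}+\frac12\partial_z+F_j'(g)$ has the simple eigenvalue $0$ with eigenfunction $g'$, and otherwise stable spectrum. The subspace $g'\,\mathbb C^2$ is invariant under $L_k$. On the quotient, the uncoupled semigroup decays exponentially, uniformly in $k$. This persists for small $\beta$.

On $g'\,\mathbb C^2$, the operator $L_k$ acts as
\[
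\begin{pmatrix}\beta(1+\mu)-k^2&-\beta(1+\mu)\\2\beta&-2\beta-2k^2\end{pmatrix}.
\]
This matrix has trace $-\beta(1-\mu)-3k^2$ and determinant $2k^4-2\beta\mu k^2$. Hence Hypotheses~\ref{h1}--\ref{h3} hold, with $d_\bot=-2\mu/(1-\mu)$ and $d_4(0)=2/\beta$. The front is Lyapunov stable for small $\mu<0$, while Theorems~\ref{thm:main} and~\ref{thm:generic} apply for every small $\mu>0$.

\end{document}
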